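# Critical angle and complete energy cascade in branched multiple pendulums

Claude

*Autonomous unpublished manuscript*

**Abstract.** The branched multiple pendulum of Toda and Ooshida is studied theoretically. For two generations, the growth rate of the antiphase mode is obtained in closed form to second order in the release angle. The critical angle, about 48° in their experiment, is not universally large: it tends to zero for light children on a faster parent, and it vanishes for suitably resonant pendulums. For any number of generations, we prove that there are pendulums in which nearly all the energy of an arbitrarily small release passes to the antiphase modes of each generation in turn.

## 1 Introduction

In fluid turbulence, energy supplied to large eddies passes through a succession of smaller ones [1]. Shell models [2] imitate this cascade with a few variables per scale, but their equations do not describe an apparatus. This has prompted a search for mechanical counterparts. For example, recent simulations show turbulent statistics in a driven, unbranched chain of pendulums without gravity [3,4].

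Toda and Ooshida [5] proposed a pendulum in which every link carries two equal children, so that the modes are ordered by generation. They released the parent of a two-generation pendulum from an angle $a$ and detected energy transfer into the antiphase mode for $a\ge47.8^\circ$. They also derived the transfer rate $W$, first for small antiphase amplitude and, in a revised version, exactly.

The function $W$ measures the transfer along a given motion, but it does not say which motions have any. Two questions were left open in Ref. [5]. One is a theory of the critical angle, whose largeness was conjectured to hold under a broad range of conditions. The other is whether energy cascades further when generations are added.

Here we address both. For two generations we derive the growth rate of the antiphase mode to order $a^2$. Growth at this order occurs only near four resonances, which supports the conjecture away from them. Near them the critical angle can be arbitrarily small, and one such regime needs no frequency tuning. For $N$ generations we then prove that a fraction of the released energy arbitrarily close to 100% can visit all $N-1$ levels of antiphase modes in order.

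Some related work should be credited. Theckes et al. [6] studied nonlinear transfer from trunk to branches in a damped Y-shaped structure, and Markeev [7] studied the stability of in-phase oscillation of two spring-coupled pendulums. Our envelope equation is a discrete nonlinear Schrödinger equation [8] with a coupling of Dyson's hierarchical type [9]; its two-site case is known to be solvable [10]. The idea of building a cascade from connecting orbits of a resonant system is due to Colliander et al. [11], who used it for the nonlinear Schrödinger equation on a torus.

## 2 Formulation

### 2.1 Mathematical model

Generation $i=1,\dots,N$ consists of $2^{i-1}$ equal links. We call the first link the parent and the links of generation $N$ the leaves. A link has mass $m_i$ and central moment of inertia $I_i$. Its center of mass and its children's pivot lie on its axis, at distances $\lambda_i$ and $\ell_i$ from its own pivot. With $\hat m_i$ the total mass of its descendants, put

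$$M_i=I_i+m_i\lambda_i^2+\hat m_i\ell_i^2,\qquad G_i=g(m_i\lambda_i+\hat m_i\ell_i).$$

In terms of the angles $\theta_\alpha$ from the vertical, the Lagrangian is

$$L=\sum_\alpha\Big[\frac{M_i}{2}\dot\theta_\alpha^2-G_i(1-\cos\theta_\alpha)\Big]+\sum_{\alpha\prec\alpha'}\frac{\ell_iG_k}{g}\cos(\theta_{\alpha'}-\theta_\alpha)\,\dot\theta_\alpha\dot\theta_{\alpha'}. \tag{1}$$

Here $i$ and $k$ are the generations of $\alpha$ and $\alpha'$, and $\alpha\prec\alpha'$ means that $\alpha$ is an ancestor of $\alpha'$. For $N=2$ this is the model of Ref. [5], with $\mu=\ell_1G_2/g$.

Any positive $M_i$ and $G_i$ are realizable when the $\ell_i$ are small. Indeed, after fixing $m_i>G_i^2/(g^2M_i)$, the definitions give $\lambda_i>0$ and $I_i>0$.

The *release state* has parent angle $a$, with all other angles and all velocities zero.

### 2.2 Shells

For $0\le j\le N-1$, let $P_j$ replace the angle of each link below generation $j+1$ by the mean over the links of its generation that share its ancestor in generation $j+1$. The range of $P_0$, called shell 0, consists of the in-phase modes. The range of $P_j-P_{j-1}$ is called shell $j$. It is spanned by motions in which the two subtrees hanging from one link of generation $j$ move oppositely, each being internally in phase.

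Such a motion is odd under exchange of those two subtrees, whereas the lower shells are even. The quadratic part of the total energy $E$ therefore splits into shell energies $E_0,\dots,E_{N-1}$, each conserved by the linearized dynamics. For $N=2$, $E_1$ is the quadratic part of the sub-Hamiltonian $H_{\rm d}$ of Ref. [5].

## 3 Derivation of the growth rate for two generations

### 3.1 In-phase motion

Let $x$ be the parent angle, $y\pm z$ the angles of the children, and $\Delta=y-x$. We use the time unit in which the antiphase frequency $\omega_{\rm d}=\sqrt{G_2/M_2}$ equals 1, and define

$$b=\frac{\mu}{M_2},\qquad \gamma=\frac{G_1}{2G_2},\qquad \beta=\frac b\gamma,\qquad \omega_1^2=\frac{G_1M_2}{M_1G_2}.$$

The in-phase motion ($z=0$) obeys

$$\begin{aligned}\omega_1^{-2}\ddot x+\beta(\ddot y\cos\Delta-\dot y^2\sin\Delta)+\sin x&=0,\\ \ddot y+b(\ddot x\cos\Delta+\dot x^2\sin\Delta)+\sin y&=0,\end{aligned} \tag{2}$$

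and a small antiphase disturbance obeys

$$\ddot z+(1+q)z=0,\qquad q=\cos y-1+b(\dot x^2\cos\Delta-\ddot x\sin\Delta). \tag{3}$$

The in-phase frequencies $\omega_+\le1\le\omega_-$ solve

$$(1-\omega^2/\omega_1^2)(1-\omega^2)=b\beta\omega^4. \tag{4}$$

Throughout this section, $(b,\beta,\omega_1)$ ranges over a compact set on which

$$b>0,\quad \beta\ge0,\quad \omega_1>0,\quad b\beta\omega_1^2<1,\quad \omega_-\ne\omega_+,\quad \omega_-\ne3\omega_+. \tag{5}$$

The value $\beta=0$ is the limit of massless children. For $j=\pm$, with $j'$ the other sign, put

$$e_j=1-\omega_j^2,\quad \rho_j=\frac{e_j}{b\omega_j^2},\quad r_j=(1-\rho_j)^2,\quad p_j=\frac{\rho_{j'}}{\rho_{j'}-\rho_j}.$$

Mode $j$ has $x=\rho_jy$, and Eq. (4) gives $\rho_+\rho_-=-1/\gamma$.

The vector field of Eq. (2) is odd, and Eq. (5) excludes nontrivial cubic resonances. A near-identity cubic change of variables, smooth in the parameters, therefore brings it to the normal form [12]

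$$\dot Z_j=\mathrm iZ_j\big(\omega_j+c_{j+}|Z_+|^2+c_{j-}|Z_-|^2\big)+O(|Z|^5).$$

For $\beta>0$ the system is Hamiltonian. The coefficients are then real, and they follow from the phase average of the quartic Hamiltonian $H_4=\frac b2\dot x\dot y\Delta^2-\frac1{24}(\gamma x^4+y^4)$. If the modes have amplitudes $Y_\pm$ in $y$, this average is

$$\overline{H_4}=\sum_j\frac{4e_jr_j-\gamma\rho_j^4-1}{64}Y_j^4+\frac{2e_+r_-+2e_-r_+-\gamma\rho_+^2\rho_-^2-1}{16}Y_+^2Y_-^2 .$$

Since $p_j=1/(1+\gamma\rho_j^2)$, the actions are $Y_j^2/(2p_j\omega_j)$. The release state has

$$Y_+=-Y_-=Y=\frac{a}{\rho_+-\rho_-}.$$

Differentiating $\overline{H_4}$ with respect to the actions, we find frequency shifts $\nu_jY^2$ with

$$\nu_j=\frac{\omega_j}{16}\Big\{p_j\big[4e_j(r_j+r_{j'})+4e_{j'}r_j-3\big]-p_{j'}(\rho_j^2+2\rho_{j'}^2)\Big\}. \tag{6}$$

By continuity, the coefficients remain real and Eq. (6) remains valid at $\beta=0$.

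Hence $\mathrm d|Z_j|^2/\mathrm dt=O(a^6)$. As long as $a^4t\to0$, we have

$$\begin{aligned}y&=Y(\cos\phi_+-\cos\phi_-)+o(a),\\ x&=Y(\rho_+\cos\phi_+-\rho_-\cos\phi_-)+o(a),\\ \dot\phi_j&=\omega_j+\nu_jY^2+o(a^2),\end{aligned} \tag{7}$$

with corresponding expressions for the velocities and accelerations.

### 3.2 Antiphase disturbance

Up to $O(a^4)$, we have $q=-\frac12y^2-b\ddot xy+\frac b2\,\mathrm d^2(x^2)/\mathrm dt^2$. Substitution of Eq. (7) gives

$$q=Y^2\Big[q_0+\sum_nC_n\cos(n\cdot\phi)\Big]+o(a^2),\qquad q_0=\frac{1-\omega_+^2-\omega_-^2}{2}.$$

The four harmonics and their coefficients are

$$\begin{aligned}n\cdot\phi=2\phi_j:&\qquad C_n=\tfrac14(1-2\omega_j^2)-e_j\rho_j,\\ n\cdot\phi=\phi_-\pm\phi_+:&\qquad C_n=\tfrac12\big[\omega_+^2+\omega_-^2-1-\beta(\omega_-\pm\omega_+)^2\big].\end{aligned} \tag{8}$$

We also define

$$\delta_n=n\cdot\omega-2,\qquad S_n=n\cdot\nu-q_0. \tag{9}$$

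With $\zeta=z+\mathrm i\dot z$, Eq. (3) reads $\dot\zeta=-\mathrm i\zeta-\frac{\mathrm i}2q(\zeta+\bar\zeta)$. An oscillating term can be removed by a linear substitution within $O(a^2)$ of the identity, with divisor $2$, $n\cdot\omega$ or $n\cdot\omega\pm2$. Only the divisors $\delta_n$ can be small.

Consider any sequence with $a\to0$ and convergent parameters. By Eq. (5), the four numbers $n\cdot\omega$ have distinct limits, so at most one $\delta_n$ tends to zero. We keep this harmonic, or any one if there is none, and remove the rest. Writing the transformed $\zeta$ as $Ze^{-\mathrm in\cdot\phi/2}$, we obtain

$$\dot Z=\frac{\mathrm i}2(\delta_n+S_nY^2)Z-\frac{\mathrm i}4C_nY^2\bar Z+o(a^2)|Z|. \tag{10}$$

Let $\Phi(t)$ be the fundamental matrix of Eq. (3). Passing to a subsequence leaves two cases.

If $|\delta_n|/a^2\to\infty$, the form

$$|Z|^2-\frac{C_nY^2}{2(\delta_n+S_nY^2)}\,\mathrm{Re}\,Z^2$$

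is comparable to $|Z|^2$ and has logarithmic derivative $o(a^2)$. The growth rate is then $o(a^2)$.

Otherwise $\delta_n/a^2$ converges. In the time $a^2t$, the coefficient matrix of Eq. (10) then differs by $o(1)$ from a constant traceless $2\times2$ matrix. Gronwall's inequality in an adapted norm bounds the growth rate above by the largest real part of its eigenvalues, up to $o(1)$. If the eigenvalues are real and nonzero, a narrow invariant cone around the expanding direction gives the matching lower bound. If not, the lower bound follows from $\det\Phi=1$.

Since the sequence was arbitrary, we have proved the following.

**Theorem 1.** *Let $a\to0$, $a^2t\to\infty$ and $a^4t\to0$. Then, uniformly on compact sets satisfying Eq. (5),*

$$\frac1t\log\|\Phi(t)\|=\sigma+o(a^2),\qquad \sigma=\frac14\max_n\sqrt{\big[C_n^2Y^4-4(\delta_n+S_nY^2)^2\big]_+}, \tag{11}$$

*where $[\,\cdot\,]_+$ denotes the positive part.*

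## 4 Derivation of envelope equations for N generations

### 4.1 Choice of the pendulum

We use units with $g=1$, and write $\hat M_i=2^{i-1}M_i$ and $\hat G_i=2^{i-1}G_i$. Given positive constants $K$ and $d_2,\dots,d_{N-1}$, with $D=\sum d_i$, and a small $\varepsilon$, we choose

$$\begin{aligned}&\hat G_1=\tfrac35,&&\hat M_1=\tfrac35(1+2\varepsilon D),&&\ell_1=2\varepsilon K\sqrt{3/5},\\ &\hat G_i=1,&&\hat M_i=\tfrac12,&&\ell_i=\sqrt{\varepsilon d_i}\qquad(1<i<N),\\ &\hat G_N=1,&&\hat M_N=1.\end{aligned} \tag{12}$$

Thus the parent is nearly resonant with the leaves, and the links between them are faster. The release angle is $a=4\sqrt{5\varepsilon/3}$.

Put $\theta_\alpha=4\sqrt{\varepsilon/\hat G_i}\;\xi_\alpha$, and use the inner product that sums the means over the generations. For $E=O(\varepsilon)$, energy conservation keeps $\xi$ and $\dot\xi$ bounded. The nonlinear coupling terms in Eq. (1) carry a factor $\ell_i=O(\sqrt\varepsilon)$, so

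$$\mathsf M\ddot\xi+\xi=\frac{8\varepsilon}{3\hat G_i}\,\xi^3+O(\varepsilon^{3/2}), \tag{13}$$

with the cube taken link by link.

The symmetric matrix $\mathsf M$ has diagonal entries $\hat M_i/\hat G_i$. Its block from generation $i$ to generation $k>i$ copies each value to the descendants and multiplies it by $\ell_i\sqrt{\hat G_k/\hat G_i}$. The adjoint block averages over the descendants.

At $\varepsilon=0$, $\mathsf M$ equals $1$ on the parent and leaves, and $\frac12$ elsewhere. By degenerate perturbation theory [13], an orthogonal map $1+O(\sqrt\varepsilon)$ makes it block diagonal. The first block is $1+2\varepsilon\Gamma+O(\varepsilon^{3/2})$, where

$$\Gamma(u,\psi)=\Big(Du+K\langle\psi\rangle,\;Ku+\sum_{i=2}^{N-1}d_iP_{i-1}\psi\Big).$$

Here $u$ and $\psi$ are the parent and leaf components, and $\langle\cdot\rangle$ is the mean over the leaves. The sum is the second-order term, $\ell_i^2P_{i-1}/(1-\frac12)$ from each intermediate generation. The orthogonal map changes the cubic term in Eq. (13) only by $O(\varepsilon^{3/2})$.

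### 4.2 Averaging

We use the first-order averaging theorem [14] twice. It states that if $F(X,s)$ is smooth and periodic in $s$, bounded solutions of $X'=F(X,\Omega\tau)+o(1)$ approach those of the averaged equation as $\Omega\to\infty$, uniformly on bounded intervals of $\tau$.

First let $\tau=\varepsilon t$, and write the first block of $\xi+\mathrm i\dot\xi$ as $(u,\psi)e^{-\mathrm it+\mathrm iD\tau}$. Averaging over $t$ as $\varepsilon\to0$ gives

$$\mathrm iu'=-K\langle\psi\rangle-\tfrac53|u|^2u,\qquad \mathrm i\psi'=-Ku+\Lambda\psi-|\psi|^2\psi, \tag{14}$$

where the prime denotes $\mathrm d/\mathrm d\tau$ and

$$\Lambda=\sum_{i=2}^{N-1}d_i(1-P_{i-1}).$$

Equation (14) conserves $|u|^2+\langle|\psi|^2\rangle$. If the intermediate links start at rest in the vertical position, this quantity is $E/(8\varepsilon)+o(1)$, so their share of the energy remains $o(1)$. With $\|\psi\|^2=\langle|\psi|^2\rangle$, we have

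$$E_j/(8\varepsilon)=\|(P_j-P_{j-1})\psi\|^2+o(1)\qquad(j\ge1). \tag{15}$$

Next write $\psi=\langle\psi\rangle+w$ and

$$u=\frac{A_+e^{\mathrm iK\tau}+A_-e^{-\mathrm iK\tau}}{\sqrt2},\qquad \langle\psi\rangle=\frac{A_+e^{\mathrm iK\tau}-A_-e^{-\mathrm iK\tau}}{\sqrt2}.$$

This removes the terms proportional to $K$, leaving the Hamiltonian $\langle\bar w\Lambda w\rangle-\frac56|u|^4-\frac12\langle|\psi|^4\rangle$. As $K\to\infty$ it is replaced by its average over $K\tau$,

$$\begin{aligned}\mathcal H={}&\langle\bar w\Lambda w\rangle-\tfrac13\big(|A_+|^4+|A_-|^4+4|A_+A_-|^2\big)-\tfrac12\langle|w|^4\rangle\\ &-\big(|A_+|^2+|A_-|^2\big)\langle|w|^2\rangle+\mathrm{Re}\big(\bar A_+\bar A_-\langle w^2\rangle\big).\end{aligned}$$

It is invariant under $A_+\leftrightarrow A_-$, under $w\to-w$, and under exchange of the two halves of the tree. We may therefore restrict to $A_\pm=Be^{\mathrm i\tau}/\sqrt2$ and $w=(v,-v)e^{\mathrm i\tau}$, where $v$ is a function on the $2^{N-2}$ leaves of one half. Hamilton's equations become

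$$\begin{aligned}\mathrm iB'&=\big(1-|B|^2-\langle|v|^2\rangle\big)B+\tfrac12\langle v^2\rangle\bar B,\\ \mathrm iv'&=\Lambda v+\big(1-|B|^2-|v|^2\big)v+\tfrac12B^2\bar v.\end{aligned} \tag{16}$$

These equations conserve $|B|^2+\|v\|^2$ and are invariant under a common phase factor. The release state is $(B,v)=(1,0)$. The right-hand side of Eq. (15) tends to $\|\Pi_jv\|^2$, where $\Pi_1=P_1$ and $\Pi_j=P_j-P_{j-1}$ for $j\ge2$.

## 5 Results

### 5.1 Critical initial angle

For $N=2$, we define the critical angle $a_{\rm c}$ as the onset of positive $\sigma$ in Eq. (11). This definition ignores growth at rates $o(a^2)$. Theorem 1 has three consequences.

**Nonresonant pendulums.** If none of $2\omega_+$, $2\omega_-$ and $\omega_-\pm\omega_+$ equals $2\omega_{\rm d}$, then $\sigma=0$ for all small $a$. In this sense a finite threshold is the generic situation.

**Light children.** Let $\beta\to0$ with $b$ and $\omega_1>1$ fixed, $\omega_1\ne3$. Then $\omega_+\to1$, $\rho_+\to0$ and $p_+\to1$, so Eq. (6) gives $\nu_+\to(1-4\omega_1^2)/16$. For the harmonic $2\phi_+$ we find

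$$S_n\to\frac18,\qquad C_n\to-\frac14,\qquad \delta_n\sim-\frac{b\beta}{1-\omega_1^{-2}},\qquad Y\sim\frac{ab}{1-\omega_1^{-2}}.$$

For $a^2$ of order $\beta$, Eq. (11) becomes $\sigma=\frac12|\delta_n|\sqrt{[a^2/a_{\rm c}^2-1]_+}+o(\beta)$, with

$$a_{\rm c}^2=\frac{8G_2}{G_1}\Big(1-\frac{M_1G_2}{M_2G_1}\Big). \tag{17}$$

The critical angle thus vanishes as the square root of the mass of the children. No resonance has to be tuned: the parent need only be faster than the children. For a slower parent, with $\omega_1\ne1/3$, the same calculation for $2\phi_-$ has $\delta_n>0$ and gives no growth at this order.

**Combination resonance.** Near $\omega_-\pm\omega_+=2$, growth occurs when

$$|\delta_n+S_nY^2|<\tfrac12|C_n|Y^2. \tag{18}$$

It begins at $Y^2=|\delta_n|/(\frac12|C_n|-S_n\,\mathrm{sgn}\,\delta_n)$, provided the denominator is positive. If $\delta_n=0$ and $2|S_n|<|C_n|$, it occurs at every small angle.

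Such pendulums exist. Take $\omega_\pm=1\mp s$ with $\gamma$ fixed, which determines $b$ and $\omega_1$ through Eq. (4). As $s\to0$, we have $b,\beta\to0$, $\rho_\pm\to\pm\gamma^{-1/2}$ and $p_\pm\to\frac12$. For the sum harmonic this gives

$$C_n\to\frac12,\qquad S_n\to\frac{5-3/\gamma}{16}.$$

Hence, for $\frac13<\gamma<3$ and any sufficiently small fixed $s$, the critical angle is zero. These pendulums are realizable by §2.1, since $\ell_1$ is small.

### 5.2 Cascade through all generations

Linear instability does not determine how much energy is transferred. Equation (16) does, and it yields the following statement about the full system (1).

**Theorem 2.** *Let $N\ge2$ and $0<\eta<1$. For every sufficiently small $a$, there are a pendulum of the form (12) and a nonempty open set of initial states, within distance $\eta a$ of the release state, with the following property. Each motion starting in this set satisfies*

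$$E_j(t_j)>(1-\eta)E\qquad(j=1,\dots,N-1)$$

*at some times $0<t_1<\dots<t_{N-1}=O(a^{-2})$.*

For $N=2$, this says that the time integral of $W$ can be nearly the whole energy.

The proof has four steps. It uses the following lemma, proved in the Appendix.

**Lemma.** *Let $F$ be a smooth vector field with $F(X_0)=0$. Let $h(\tau)$, $\tau\le0$, be a solution of $X'=F(X)$ that tends exponentially to $X_0$ as $\tau\to-\infty$. There are $c,C,\kappa_0>0$, depending only on $F$ and $h$, with the following property. Suppose that $R(\tau,X)$ is piecewise continuous in $\tau$, vanishes at $X=X_0$, and has Lipschitz constant $\kappa\le\kappa_0$ in $X$ on the ball $|X-X_0|\le1+\sup|h-X_0|$. Then $X'=F(X)+R(\tau,X)$ has a solution with*

$$|X(\tau)-h(\tau)|\le C\kappa e^{c\tau}\qquad(\tau\le0).$$

**Step 1: from the parent to shell 1.** Since $\Lambda$ annihilates constants, substitution shows that Eq. (16) has the solution $h_0$ given by

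$$B=\frac{e^{\mathrm i\pi/4}}{\sqrt{1+e^{\tau}}},\qquad v=\frac1{\sqrt{1+e^{-\tau}}}\quad\text{on every leaf}. \tag{19}$$

It leaves the release state, up to a phase, and tends exponentially to the equilibrium $X_0=(0,1)$, where all the energy is in shell 1. The value $\hat G_1=3/5$ was chosen to make this connection exact. As a check, the initial growth rate $\varepsilon/2$ agrees with Eq. (11) for $S_n=0$, $C_n=\frac12$ and $Y^2=4\varepsilon$.

**Step 2: from shell 1 to the others.** On the invariant set $B=0$,

$$\mathrm iv'=\Lambda v+(1-|v|^2)v. \tag{20}$$

We claim that for every $\eta\in(0,1)$ there are $d_i>0$ with $D<\eta$, a solution $v_*$ of Eq. (20) tending to $1$ as $\tau\to-\infty$, and times $\tau_1<\dots<\tau_{N-1}$, such that

$$\|\Pi_jv_*(\tau_j)\|^2>1-\eta\qquad(j=1,\dots,N-1).$$

For $N=2$, take $v_*=1$. For $N>2$ we use induction. Fix $d=d_{N-1}=\eta/2$. Let $v_0$ be the solution for $N-1$ generations with a much smaller tolerance $\eta_0$, and let $\Lambda_0=\sum_{i=2}^{N-2}d_i(1-P_{i-1})$. Regarded as a function constant on each pair of sibling leaves, $v_0$ also solves Eq. (20) for $N$ generations.

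Equation (20) conserves $\|v\|^2$ and $\langle\bar v\Lambda v\rangle-\frac12\langle(|v|^2-1)^2\rangle$. Along $v_0$ their values are $1$ and $0$. Hence, at all times,

$$\langle(|v_0|^2-1)^2\rangle=2\langle\bar v_0\Lambda_0v_0\rangle\le2\eta_0,$$

so $|v_0|=1+O(\sqrt{\eta_0})$ on every leaf.

Put $v=v_0\chi$, leaf by leaf. Then

$$\begin{aligned}\mathrm i\chi'&=d(1-P_{N-2})\chi+(1-|\chi|^2)\chi+R,\\ R&=(|v_0|^2-1)(1-|\chi|^2)\chi+\frac{\Lambda_0(v_0\chi)-\chi\Lambda_0v_0}{v_0}.\end{aligned} \tag{21}$$

The term $R$ vanishes at $\chi=1$. On bounded sets its Lipschitz constant is $O(\sqrt{\eta_0})$, uniformly in $\tau$.

Without $R$, the sibling pairs decouple. For a pair $\chi_\pm=m\pm z$ with $|m|^2+|z|^2=1$, the equations are

$$\mathrm im'=-2\,\mathrm{Re}(\bar mz)\,z,\qquad \mathrm iz'=dz-2\,\mathrm{Re}(\bar mz)\,m.$$

With $d=2\cos^2\vartheta$ and $0<\vartheta<\pi/2$, they are solved by

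$$\begin{aligned}m&=e^{\mathrm i\vartheta}\big[\cos\vartheta+\mathrm i\sin\vartheta\tanh(\tau\sin2\vartheta)\big],\\ z&=e^{\mathrm i\vartheta}\sin\vartheta\,\mathrm{sech}(\tau\sin2\vartheta).\end{aligned} \tag{22}$$

Let $h$ denote this solution on every pair. It tends exponentially to $1$ as $\tau\to-\infty$, and it has $|z(0)|^2=1-\eta/4$.

For any $T$, the Lemma gives a solution of Eq. (21) with

$$|\chi(\tau)-h(\tau-T)|\le C\sqrt{\eta_0}\;e^{c(\tau-T)}\qquad(\tau\le T),$$

where $C$ and $c$ are independent of $T$ and $\eta_0$. Set $v_*=v_0\chi$. Since $v_0$ is constant on sibling pairs,

$$\|\Pi_{N-1}v_*(T)\|^2=\|v_0(1-P_{N-2})\chi(T)\|^2=1-\eta/4+O(\sqrt{\eta_0}).$$

Fix $\eta_0<\eta/2$ so small that this exceeds $1-\eta$. This also fixes $\tau_1,\dots,\tau_{N-2}$. At those times $\chi\to1$ as $T\to\infty$, so the earlier inequalities persist for large $T$. Taking $\tau_{N-1}=T$ proves the claim.

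**Step 3: joining the two orbits.** Write Eq. (16) as $X'=F(X)$, and let $X_*=(0,v_*)$. Choose $T_0$ so that $h_0(-T_0)$ is as close as desired to $(e^{\mathrm i\pi/4},0)$. Given a small $\kappa$, choose $T_1>-\tau_1$ so that $|X_*(\tau)-X_0|\le\kappa$ for $\tau\le-T_1$.

For large $T$, put $U(\tau)=X_*(\tau-T)-X_0$ and $X=\tilde X+U$. Then

$$\tilde X'=F(\tilde X)+R,\qquad R=F(\tilde X+U)-F(X_0+U)-F(\tilde X).$$

For $\tau\le T-T_1$, the term $R$ vanishes at $\tilde X=X_0$ and has Lipschitz constant $O(\kappa)$. We set it to zero at later times.

Apply the Lemma, with time reversed, to $h_0$ on $[-T_0,\infty)$. It gives $|\tilde X-h_0|\le C\kappa e^{-c\tau}$, with constants independent of $T$ and $\kappa$. The resulting solution $X$ of Eq. (16) on $[-T_0,T-T_1]$ therefore starts within $O(\kappa)$ of $h_0(-T_0)$, and

$$X(T-T_1)-X_*(-T_1)\to0\qquad(T\to\infty).$$

By continuous dependence on initial data, for large $T$ its continuation follows $X_*$ through all the times $\tau_j$. After multiplication by $e^{-\mathrm i\pi/4}$, we have a solution that starts arbitrarily near the release state and visits every shell in order.

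**Step 4: return to the pendulum.** The solution just constructed is needed only on a bounded interval of $\tau$, and all the required inequalities are strict. By §4.2 they persist for Eq. (14) when $K$ is large. With $K$ fixed, they persist for the full pendulum for all small $\varepsilon$, and hence for all small $a$. By continuous dependence, they hold on an open set of initial states. This proves Theorem 2. ∎

### 5.3 Comparison with the experiment

For the apparatus of Ref. [5], the revised version gives $f_+=0.8780$ Hz, $f_-=1.5805$ Hz and $f_{\rm d}=1.2585$ Hz, with $\ell_1=27.0$ cm. Hence $b=1.72$, and Eq. (4) gives $\beta=0.224$ and $Y=1.21a$. The nearest resonance is the sum harmonic, for which

$$\nu_+=-0.015,\quad \nu_-=-0.233,\quad q_0=-0.532,$$

$$\delta_n=-0.046,\quad S_n=0.284,\quad C_n=0.10.$$

It was noted in Ref. [5] that nonlinearity lowers $f_-$ and so appears to increase the detuning. However, the in-phase motion lowers the antiphase frequency as well, and this effect is the larger one. Since $S_n>0$, the mismatch closes as $a$ grows.

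Equation (18) then suggests an instability window at about $18^\circ<a<21^\circ$. It is weak because the terms of $C_n$ nearly cancel, $2C_n\approx1.06-0.86$. The largest growth rate is about $0.03\ \mathrm s^{-1}$, so the $e$-folding time is comparable to the 32 s records, and friction could easily hide the growth.

These figures are leading-order estimates at finite amplitude, and Theorem 1 gives no numerical error bound for them. The observed threshold of $47.8^\circ$, where the children swing through more than 2 radians, lies outside the small-amplitude regime and is not derived here.

## 6 Concluding remarks

We have obtained the growth rate of the antiphase mode to second order in the release angle. It identifies the pendulums for which the critical angle is small, and shows that largeness is not universal. We have also proved that branched pendulums with any number of generations admit an almost complete cascade, in which the energy leaves the parent and forms successively finer antiphase patterns on the leaves.

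Theorem 2 is an existence statement for the frictionless system. The pendulum depends on $a$ and $\eta$, and the initial disturbances form an open set that may be small. We do not claim that a typical disturbance visits the shells in order.

Equation (17) could be tested by hanging light, slow children from a heavier and faster parent. Whether a forced and damped version of Eq. (14) sustains a steady flux with a power-law spectrum remains open.

## Appendix: Proof of the Lemma

We use the Lyapunov–Perron method [15]. Take $X_0=0$ and $A=DF(0)$. Choose $c>0$, smaller than the decay rate of $h$, that is not the real part of any eigenvalue of $A$. Let $Q$ be the spectral projection onto the eigenvalues with real part above $c$.

The difference $V=X-h$ must satisfy $V'=AV+\mathcal N$, where

$$\mathcal N=F(h+V)-F(h)-AV+R(\tau,h+V).$$

On $\tau\le-T$, it suffices to solve

$$V(\tau)=\int_{-\infty}^{\tau}e^{A(\tau-s)}(1-Q)\mathcal N\,\mathrm ds-\int_{\tau}^{-T}e^{A(\tau-s)}Q\mathcal N\,\mathrm ds .$$

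In the norm $\sup e^{-c\tau}|V|$, the integral operator is bounded independently of $T$, by the choice of $c$. At $V=0$, $\mathcal N$ has norm $O(\kappa)$, because $R(\tau,0)=0$. On the unit ball, its Lipschitz constant is $O(\kappa+e^{-cT})$.

For a fixed large $T$ and small $\kappa$, the map is therefore a contraction, and its fixed point has norm $O(\kappa)$. Gronwall's inequality extends the bound over $[-T,0]$. ∎
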